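# On the classification of the quantum pure soliton systems of types $A_{n-1}$ and $BC_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n\ge3$ identical quantum particles on the line or on the half-line. The pair potential is of short range and smooth away from the origin, where it may have a contact term or a repulsive power-law core of any order. We prove that the scattering can conserve the set of momenta only for the delta gas and for the rational and hyperbolic Calogero–Sutherland models. On the half-line the external field is determined as well, unless the particles are free bosons or fermions. No commuting operators are assumed. The proof rests on an explicit formula for the first high-energy correction to factorized scattering.

## 1 Introduction

When three or more particles collide on a line, conservation of energy and total momentum does not prevent the individual momenta from changing. In a few models they are nevertheless only permuted. Ruijsenaars [1] calls these models *pure soliton systems*, and Sutherland [2] calls their scattering non-diffractive. This is the property on which the asymptotic Bethe ansatz is built. The standard examples are the delta gas [3, 4] and the Calogero–Sutherland models [5, 6]. Pusztai [7] showed that the classical hyperbolic $C_n$ Sutherland model is a pure soliton system with factorized scattering. He pointed to the classification of all pure soliton systems of type $BC_n$ as a harder, analytic problem.

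In this paper we solve the classification problem at the quantum level. We treat the Hamiltonian
$$
H=-\Delta+\sum_{a<b}V\Big(\frac{q_a-q_b}{\sqrt2}\Big)\tag{1.1}
$$
on the line, and the Hamiltonian
$$
H=-\Delta+\sum_{a<b}\Big[V\Big(\frac{q_a-q_b}{\sqrt2}\Big)+V\Big(\frac{q_a+q_b}{\sqrt2}\Big)\Big]+\sum_aW(q_a)\tag{1.2}
$$
on the half-line, with contact interactions encoded in boundary conditions. The class of potentials, defined in Section 2.1, contains all smooth short-range potentials and the Yukawa, dipolar and Lennard-Jones potentials. We show that in this class *the known models are the only pure soliton systems*. It suffices to assume the property for one particle number $n\ge3$. The full list is in Theorem 6.

Earlier classifications start from an algebraic hypothesis. Calogero's functional equation [8] comes from an ansatz for the Lax pair, and Oshima and Sekiguchi [9] assume a commuting family of differential operators. Conservation of asymptotic momenta does not by itself provide such operators. The question in scattering terms was studied for classical particles in [10, 11, 12]. In the quantum case, Buslaev, Merkur'ev and Salikov [13] described the potentials for which the three-body wave function contains no waves of the kind produced by a half-infinite screen. This is a different condition, since it allows an outgoing spherical wave. Yang–Baxter constraints [14] give no information about identical spinless particles, whose two-body amplitudes are scalars. To our knowledge, no quantum classification from the scattering operator alone has appeared before.

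Our proof probes the system with fast wave packets, in the spirit of Enss and Weder [15]. The approximate solution is a product of two-body waves, as in [16], with a correction at each wall. Kohn's variational idea [17] turns it into a formula for the scattering operator that is accurate to order $k^{-3}$, where $k$ is the momentum. For a pure soliton system the term of this order cannot depend on the impact parameters. This first restricts the core, and then forces the Fourier transform of the potential to obey the addition formula of the hyperbolic cotangent.

Section 2 defines the models and prepares two tools. Section 3 contains the asymptotic formula and the classification, and Section 4 comments on their scope. The two-body estimates are proved in the Appendix.

## 2 Preliminaries

### 2.1 The models and their scattering operators

Fix $n\ge3$. In type $A$, the set $\mathcal R_+$ consists of the unit vectors $(e_a-e_b)/\sqrt2\in\mathbb R^n$ with $a<b$. In type $BC$ it also contains $(e_a+e_b)/\sqrt2$ and $e_a$. We write $q_\alpha=\alpha\cdot q$, and similarly for other vectors. The chamber is $\mathfrak c=\{q: q_\alpha>0 \text{ for all }\alpha\in\mathcal R_+\}$, and $w_*$ is the longest element of the Weyl group.

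An *interaction* is a pair $(V,c)$. Here $V$ is a real smooth function on $(0,\infty)$ such that, for some $\varepsilon>0$ and all $j\ge0$,
$$
V^{(j)}(r)=O(r^{-1-\varepsilon-j})\qquad(r\to\infty).\tag{2.1}
$$
At the origin we allow two behaviours.

* *Soft core:* $V$ is smooth up to $r=0$, and $c\in\mathbb R\cup\{\infty\}$.
* *Singular core:* $c=\infty$, and $V$ has a termwise differentiable asymptotic expansion $\sum_{j\ge0}a_jr^{-\nu_j}$ with $a_0>0$, $\nu_0>0$ and $\nu_j\downarrow-\infty$.

We attach $(V,c)$ to the roots $(e_a\pm e_b)/\sqrt2$ and $(W,c')$ to the roots $e_a$. The interaction attached to $\alpha$ is denoted by $(V_\alpha,c_\alpha)$. The operator $H$ on $L^2(\mathfrak c)$ is defined by closing the form
$$
\int_{\mathfrak c}\Big(|\nabla u|^2+\sum_{\alpha\in\mathcal R_+}V_\alpha(q_\alpha)|u|^2\Big)+\sum_{\alpha\text{ simple},\ c_\alpha\ne\infty}c_\alpha\int_{\bar{\mathfrak c}\cap\alpha^\perp}|u|^2 ,
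$$
given on the functions in $C_c^\infty(\bar{\mathfrak c})$ that vanish near the walls with $c_\alpha=\infty$. Thus $c=0$ describes bosons, $c=\infty$ describes fermions or impenetrable particles, and any other $c$ describes bosons with an additional delta interaction.

For $g$ whose Fourier transform $\hat g$ is supported in $\pm\bar{\mathfrak c}$, put
$$
\Omega_\pm g=\lim_{t\to\pm\infty}e^{itH}\big((e^{it\Delta}g)|_{\mathfrak c}\big),\qquad S=\Omega_+^*\Omega_- .
$$
The limits exist by Cook's method and are isometric. Indeed, if $\hat g\in C_c^\infty(\pm\mathfrak c)$, the free packet recedes linearly from all walls. After cutting it off near the walls, it solves the Schrödinger equation with an error $O(|t|^{-1-\varepsilon})$.

We call $H$ a *pure soliton system* if $S$ intertwines the bounded Weyl-invariant functions of the momentum. Equivalently, there is a function $\mathsf S$ with
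$$
\widehat{Sg}(w_*p)=\mathsf S(p)\,\hat g(p)\qquad(p\in-\mathfrak c).\tag{2.2}
$$
We assume neither asymptotic completeness nor the absence of bound states.

The function $Z=rV'+2V$ measures how far the core is from an inverse square. We call the interaction *tame* if $Z$ is integrable at $0$. Then
$$
V=\gamma r^{-2}+O(r^{-\nu'})\quad(r\to0),\qquad\gamma\ge0,\quad\nu'<1 .
$$
Otherwise we call it *wild*, and $Z$ has a constant sign $\epsilon=\pm1$ near $0$. In all cases $|Z|\le C(1+|V|)$ on $(0,1]$. If $b$ is smooth and odd in $r$, the expansion of $V$ also gives
$$
2b_rV+bV'=b_r|_{r=0}\,Z+O(1+r|Z|).\tag{2.3}
$$

We extend all potentials evenly to $r<0$. With a tame interaction we associate the distribution
$$
\mathsf V=\gamma\,\mathrm{f.p.}\,r^{-2}+(V-\gamma r^{-2})+4c\,\delta ,
$$
where f.p. is Hadamard's finite part and $c$ is read as $0$ when $c=\infty$. The middle term is integrable. Hence $\hat{\mathsf V}(x)=\int\mathsf V(r)e^{-ixr}dr$ is real, even and continuous, and
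$$
\hat{\mathsf V}(x)=-\pi\gamma|x|+4c+o(1)\qquad(x\to\infty).\tag{2.4}
$$

### 2.2 Two-body waves at high energy

Let $\nu\ge1$ be an upper bound for the leading exponents $\nu_0$ of the singular cores. Put $l=10\nu$ and fix $L>l$. All limits refer to a parameter $D\to\infty$ and are uniform in $k$, where
$$
D^l\le k\le D^L,\qquad a=D^{-2}.
$$
Below, $\kappa$ denotes a real number comparable to $k$ in modulus.

Set $m_0=1$, and define $m_{j+1}$ by $m_{j+1}'=Vm_j-m_j''$ and $m_{j+1}(\infty)=0$. In particular $m_1'=V$. By induction, for $j\geq1$ the derivative $m_j^{(i)}$ is $O(r^{-\varepsilon-i})$ at infinity and $O(r^{-\nu j-i})$ at zero. For a fixed large integer $J$ let
$$
m(r,\kappa)=\sum_{j=0}^J(2i\kappa)^{-j}m_j(r),\qquad e(r,\kappa)=e^{i\kappa r}m(r,\kappa).
$$
Then
$$
-m''-2i\kappa m'+Vm=(2i\kappa)^{-J}m_{J+1}' .\tag{2.5}
$$
For $r\ge a$ we have $m=1+o(1)$ and $m'=o(1)$, and the right side of (2.5) is $O(k^{-J/2})$. We call a quantity *negligible* if it is $O(k^{-K})$ with an exponent $K$ that can be made arbitrarily large by increasing $J$.

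Inside the layer $r<a$ we use an exact solution, measured in the norm
$$
\|u\|_*^2=\int_0^a\big(|u'|^2+(\kappa^2+|V|)|u|^2\big)\,dr .
$$

**Lemma 1.** *For $\kappa>0$ and large $D$ there are a number $\sigma(\kappa)$ of modulus one and a function $\psi_\kappa\in C^1(0,\infty)$ with the following properties.*

*(a) For $r\ge a$ we have $\psi_\kappa=e(r,-\kappa)+\sigma(\kappa)e(r,\kappa)$. On $(0,a)$ we have $-\psi_\kappa''+V\psi_\kappa=\kappa^2\psi_\kappa$. The boundary condition is $\psi_\kappa'(0)=c\psi_\kappa(0)$, or $\psi_\kappa(0)=0$ if $c=\infty$. Near $0$, both $\psi_\kappa$ and $r\psi_\kappa'$ lie in the form domain.*

*(b) For every $j\ge0$,*
$$
|\partial_\kappa^j\sigma|\le C_ja^j,\qquad\|\partial_\kappa^j\psi_\kappa\|_*\le C_j\kappa a^{j+1/2},\qquad\|\partial_\kappa^j(r\psi_\kappa')\|_*\le C_j\kappa^2a^{j+3/2}.
$$

*(c) In the tame case $|\psi_\kappa|\le C$. If $c\ne\infty$, then $|\psi_\kappa(0)|^2\to4$.*

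The proof is in the Appendix. Parts (a) and (b) give, for $0<\rho\le1$,
$$
\int_0^\rho\big(|\psi_\kappa|^2+\kappa^{-2}|\psi_\kappa'|^2\big)\le C(\rho+a),\qquad\int_0^1(1+|Z|)\,|r\psi_\kappa'|^2=o(\kappa^4).\tag{2.6}
$$

Fix a radial function $g_0\in C_c^\infty(\mathbb R^n)$ of unit $L^2$ norm, and put
$$
\varpi(r,\kappa)=\int|g_0(z)|^2\,|\psi_{\kappa+Dz_1}(r)|^2dz,\qquad N(\kappa)=\int_0^1(1+|Z|)\,\varpi(r,\kappa)\,dr .
$$
Averaging removes the oscillating part of $|\psi_\kappa|^2$, so $\varpi\to2$ locally uniformly on $(0,1]$. It follows from this and from Lemma 1 that
$$
1\le N(\kappa)\le C\kappa^2 .\tag{2.7}
$$
In the tame case $N$ is bounded. In the wild case, for every fixed $\rho\in(0,1]$,
$$
N\to\infty,\qquad\int_0^\rho Z\varpi\,dr=(\epsilon+o(1))N .\tag{2.8}
$$

### 2.3 A variational estimate

Let $Q$ be the form domain of $H$, and put $\|v\|_\pm=\|(H+k^2)^{\pm1/2}v\|$. Uniformly for large $k$, the norm $\|v\|_+$ controls the $H^1$ norm of $v$, the norms $\||V_\alpha|^{1/2}v\|$, and the $L^2$ norms of the traces of $v$ on the walls. Inner products are antilinear in the first argument.

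**Lemma 2.** *Let $g_\pm$ be unit vectors, and let $u\in C^1(\mathbb R,Q)$ satisfy $u(t)-e^{-itH}\Omega_\pm g_\pm\to0$ in $L^2$ as $t\to\pm\infty$. Suppose that $f=(H-i\partial_t)u$ lies in $C^1(\mathbb R,Q^*)$ and that*
$$
\mathcal F=\int\big(\|f\|_-+k^{-2}\|\dot f\|_-\big)\,dt<\infty .
$$
*Then*
$$
\Big|\langle g_+,Sg_-\rangle-1+i\int\langle u,f\rangle\,dt\Big|\le2k^2\mathcal F^2 .
$$

**Proof.** We have $\partial_t(e^{itH}u)=ie^{itH}f$. Thus $u_+(t)=e^{-itH}\Omega_+g_+$ satisfies
$$
u_+(t)-u(t)=i\int_t^\infty e^{i(s-t)H}f(s)\,ds .
$$
Write $e^{i(s-t)H}=e^{i(s-t)(H+k^2)}e^{-i(s-t)k^2}$ and integrate the first factor by parts. This gives $\|u_+-u\|_+\le2k^2\mathcal F$. On the other hand,
$$
1-\langle g_+,Sg_-\rangle=\langle\Omega_+g_+,\Omega_+g_+-\Omega_-g_-\rangle=i\int\langle u_+,f\rangle\,dt .
$$
Replacing $u_+$ by $u$ costs at most $2k^2\mathcal F^2$. ∎

## 3 High-energy asymptotics

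### 3.1 An approximate solution

Fix $\xi\in-\mathfrak c$ and $X_0\in\mathbb R^n$, and put $\tau=kt$. The line $X(\tau)=X_0+2\tau\xi$ crosses the mirror $\alpha^\perp$ at the time
$$
\tau_\alpha=-\frac{\alpha\cdot X_0}{2\xi_\alpha}.
$$
We call $X_0$ *generic* if these times are distinct, and we then number them as $\tau_1<\dots<\tau_h$.

After $j$ crossings there is a unique Weyl group element $w_j$ with $w_jX(\tau)\in\mathfrak c$. We have $w_0=1$, $w_h=w_*$ and $w_j=s_{\alpha_j}w_{j-1}$, where $s_{\alpha_j}$ is the reflection in a simple root $\alpha_j$. The folded line $q(\tau)=w_jX(\tau)$ is a billiard trajectory in the chamber.

For $p$ near $k\xi$ let
$$
\kappa_j=\alpha_j\cdot w_jp>0,\qquad C_0=1,\qquad C_j(p)=\prod_{i\le j}\sigma_{\alpha_i}(\kappa_i).
$$
Each mirror is crossed once, so $C_h=\prod_{\alpha\in\mathcal R_+}\sigma_\alpha(|p_\alpha|)$ does not depend on $X_0$. Our asymptotic states are
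$$
\hat g_-(p)=D^{-n/2}g_0\Big(\frac{p-k\xi}D\Big)e^{-ip\cdot X_0},\qquad\hat g_+(w_*p)=C_h(p)\,\hat g_-(p).
$$
We study the quantity
$$
\mathcal A(X_0)=ik^3\big(\langle g_+,Sg_-\rangle-1\big).
$$
By (2.2), *for a pure soliton system $\mathcal A$ does not depend on $X_0$.*

The *packet* of a function $\Psi(q,p)$ is
$$
[\Psi](t,q)=(2\pi)^{-n/2}\int\hat g_-(p)e^{-itp^2}\Psi(q,p)\,dp .
$$
Between the $j$th reflection and the next one we use the product
$$
\Phi_j=C_j\,e^{iw_jp\cdot q}\prod_{\beta\in\mathcal R_+}m_\beta(q_\beta,\beta\cdot w_jp).
$$

Near the $j$th reflection we abbreviate $\alpha=\alpha_j$, $s=s_\alpha$, $\kappa=\kappa_j$ and $\psi=\psi_\kappa$. We decompose $q=(r,y)$ and $w_jp=(\kappa,\eta)$ into their components along $\alpha$ and $\alpha^\perp$. Let $M$ be the product in $\Phi_j$ with the factor $\beta=\alpha$ omitted. Since $s$ permutes the positive roots other than $\alpha$, the corresponding product in $\Phi_{j-1}$ is $M\circ s$. Put
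$$
A=\frac{M+M\circ s}2,\qquad B=\frac{M-M\circ s}{2i\kappa},\qquad\Psi_j=C_{j-1}e^{i\eta\cdot y}(A\psi+B\psi').
$$
The function $A$ is even in $r$ and $B$ is odd. For $r\ge a$, Lemma 1(a) gives
$$
\Psi_j=\Phi_{j-1}+\Phi_j+C_{j-1}e^{i\eta\cdot y}B\big(m_\alpha'(r,-\kappa)e^{-i\kappa r}+\sigma m_\alpha'(r,\kappa)e^{i\kappa r}\big).\tag{3.1}
$$

Choose smooth functions $\theta_j(\tau)$ with small disjoint supports, equal to $1$ near $\tau_j$. Choose a smooth cutoff $\chi(\tau,q)$ with bounded derivatives, equal to $1$ for $|q-q(\tau)|\le d(1+|\tau|)$ and supported in the tube of twice this radius. We take the supports and $d$ so small that two conditions hold.

* For $\tau\in\operatorname{supp}\theta_j$, the tube lies in $r<1$ and stays away from all mirrors except $\alpha_j^\perp$.
* Where $\sum\theta_j\neq1$, the distance of the tube from all mirrors is at least a constant times $1+|\tau|$.

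With $j(\tau)$ the number of crossings before $\tau$, we define
$$
u=\chi\cdot\Big(\sum_j\theta_j[\Psi_j]+\Big(1-\sum_j\theta_j\Big)[\Phi_{j(\tau)}]\Big).\tag{3.2}
$$

These packets are concentrated on the billiard trajectory. To see this, note that outside the layers $r<a$ all our functions are finite sums of terms
$$
v(q)\,\omega(p)\,C_j(p)\,e^{iw_jp\cdot q},\tag{3.3}
$$
where $\omega$ is a monomial in the $p_\beta^{\pm1}$. Inside a layer they are finite sums of terms $v(q)\omega(p)C_{j-1}e^{i\eta\cdot y}$ multiplied by $\psi$ or $r\psi'$.

Substitute $p=k\xi+Dz$. By Lemma 1(b), all $z$-derivatives of the amplitudes are bounded by a fixed power of $k$, in the norm $\|\cdot\|_*$ inside a layer. The $z$-gradient of the phase is
$$
D\big(w_j^{-1}q-X(\tau)+O(|\tau|D/k)\big),
$$
with $q$ replaced by $(0,y)$ inside a layer. Since $k\le D^L$, repeated integration by parts yields the following statement.

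> **(L)** For every fixed $d'>0$, the packet of such a term and its time derivatives are negligible in the form norm in the region $|q-w_jX(\tau)|\ge d'(1+|\tau|)$. They decay rapidly in this distance.

For $q\in\mathfrak c$ and every Weyl group element $w$ we have $|q-wX(\tau)|\ge|q-q(\tau)|$. Hence all terms containing a derivative of $\chi$ are negligible, and integrable in time. Also, $m\to1$ as $r\to\infty$, so $u$ has the asymptotic behaviour required in Lemma 2.

### 3.2 The first correction to factorized scattering

For $\alpha\in\mathcal R_+$ put
$$
\phi_\alpha(q)=\frac1{2\xi_\alpha}\sum_{\beta\in\mathcal R_+\setminus\{\alpha\}}\frac{\alpha\cdot\beta}{\xi_\beta}V_\beta(q_\beta),\qquad N_\alpha=N_\alpha(k|\xi_\alpha|).
$$
If the interactions are tame, we also define
$$
\Theta(X_0)=\frac12\sum_{\{\alpha,\beta\}}\frac{\alpha\cdot\beta}{\xi_\alpha\xi_\beta}\int\mathsf V_\alpha\big(\alpha\cdot X(\tau)\big)\,\mathsf V_\beta\big(\beta\cdot X(\tau)\big)\,d\tau .\tag{3.4}
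$$
The sum runs over unordered pairs of distinct positive roots. The products make sense for generic $X_0$, because the singular supports of the two factors are disjoint. All these expressions are unchanged if a root is replaced by its negative.

**Theorem 3.** *Let $X_0$ be generic.*

*(i) If the interactions are tame, then $\mathcal A(X_0)=\Theta(X_0)+o(1)$.*

*(ii) If at least one interaction is wild, then*
$$
\mathcal A(X_0)=\sum_{\alpha\text{ wild}}\frac{\epsilon_\alpha N_\alpha}{2|\xi_\alpha|}\,\phi_\alpha(X(\tau_\alpha))+o\Big(\sum_\alpha N_\alpha\Big).
$$

*(iii) In type $BC$, if $V\equiv0$ and $c\ne\infty$, then for every $(W,c')$*
$$
\mathcal A(X_0)=\sum_{\alpha=(e_a\pm e_b)/\sqrt2}\frac{2c}{|\xi_\alpha|}\,\phi_\alpha(X(\tau_\alpha))+o(1).
$$

**Proof.** We compute $f=(H-i\partial_t)u$ and apply Lemma 2.

*Step 1: the errors of $\Phi_j$ and $\Psi_j$.* By (2.5), up to a negligible term,
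$$
(H-p^2)\Phi_j=-2C_je^{iw_jp\cdot q}\sum_{\{\beta,\beta'\}}(\beta\cdot\beta')\,m_\beta'm_{\beta'}'\prod_{\beta''\ne\beta,\beta'}m_{\beta''}.\tag{3.5}
$$
Away from the origin $m'=V/(2i\kappa)+O(k^{-2})$. On the trajectory, the leading term of (3.5) is therefore $k^{-2}E(\tau)\Phi_j$, where
$$
E(\tau)=\frac12\sum_{\{\beta,\beta'\}}\frac{\beta\cdot\beta'}{\xi_\beta\xi_{\beta'}}V_\beta(\beta\cdot X(\tau))\,V_{\beta'}(\beta'\cdot X(\tau)).
$$
The pairs that contain a given root $\alpha$ contribute $V_\alpha\phi_\alpha$ to $E$.

Now consider the $j$th reflection. To lighten the notation, write $X,\xi,p$ for $w_jX,w_j\xi,w_jp$, so that $\xi_\alpha>0$. Also write $V,Z,c,\phi$ for the quantities attached to $\alpha$. The operator
$$
T=-\Delta-2i\eta\cdot\nabla_y+\sum_{\beta\ne\alpha}V_\beta(q_\beta)
$$
commutes with $s$. Put $R=(T-2i\kappa\partial_r)M$. As in (3.5), $R$ is of order $k^{-2}$, and its leading term at $X(\tau)$ is $k^{-2}(E-V\phi)$. Splitting $R$ into its even and odd parts gives
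$$
R^+:=\frac{R+R\circ s}2=TA+2\kappa^2B_r,\qquad R^-:=\frac{R-R\circ s}{2i\kappa}=TB-2A_r .
$$
Using $\psi''=(V-\kappa^2)\psi$ and the derivative of this equation, we find
$$
(H-p^2)\Psi_j=C_{j-1}e^{i\eta\cdot y}\Big(R^+\psi+R^-\psi'-(2B_rV+BV')\psi-cB_r\psi\,\delta_{r=0}\Big).\tag{3.6}
$$
The last term is present only if $c\ne\infty$. It arises because $(\partial_r-c)(A\psi+B\psi')=cB_r\psi$ at $r=0$. If $c=\infty$, then $\Psi_j$ lies locally in the form domain by Lemma 1(a), so it suffices to check (3.6) in the interior.

For $r\ge a$ the equation for $\psi$ holds only up to a negligible remainder $\varrho$. This adds $A\varrho+2B_r\varrho+B\varrho'$ to the bracket in (3.6), which is negligible in $Q^*$.

The leading term of $B$ is $k^{-2}b$, where
$$
b=-\frac{\Gamma-\Gamma\circ s}{4\xi_\alpha},\qquad\Gamma(q)=\sum_{\beta\ne\alpha}\frac{m_{1,\beta}(q_\beta)}{\xi_\beta}.
$$
We have $\partial_r\Gamma=2\xi_\alpha\phi$, and $\xi\cdot\nabla\Gamma=\sum_{\beta\ne\alpha}V_\beta$ is invariant under $s$. Hence
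$$
(s\xi)\cdot\nabla b=-\frac{(s\xi-\xi)\cdot\nabla\Gamma}{4\xi_\alpha}=\xi_\alpha\phi .
$$
Since $s\xi=\xi-2\xi_\alpha\alpha$, we obtain
$$
b_r|_{r=0}=-\phi,\qquad V\phi+2b_rV+bV'=\frac1{2\xi_\alpha}\frac d{d\tau}(bV)\quad\text{along }X(\tau).\tag{3.7}
$$

*Step 2: between the reflections.* Fix a small $\rho>0$, and let $|\tau-\tau_j|\ge\rho$ for all $j$. By (L), only terms (3.3) with $j=j(\tau)$ matter. On the support of $\hat g_-$, each monomial satisfies $\omega(p)=\omega(k\xi)(1+O(D/k))$. The free packet of $C_je^{iw_jp\cdot q}$ has norm one and concentrates at $q(\tau)$. Therefore $k^2\langle u,f\rangle$ converges to a limit $\mathsf e(\tau)$, obtained by evaluating the leading coefficients on the trajectory. Moreover, apart from negligible terms,
$$
\|f\|+k^{-2}\|\dot f\|\le C_\rho k^{-2}(1+|\tau|)^{-1-\varepsilon}.\tag{3.8}
$$

Outside the supports of the $\theta_j$ we have $\mathsf e=E$. On the support of $\theta_j$ there are three contributions:

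* (3.5) contributes $(1-\theta_j)E$;
* (3.6) contributes $\theta_j(E-V\phi-2b_rV-bV')$;
* the term $-ik\theta_j'[\Psi_j-\Phi_{j(\tau)}]$ contributes $-\theta_j'bV/(2\xi_\alpha)$, by (3.1).

All three are evaluated at $X(\tau)$. This also covers the incoming leg, where $q(\tau)=sX(\tau)$ and both $b$ and the normal momentum change sign. By (3.7),
$$
\mathsf e=E-\frac1{2\xi_\alpha}\frac d{d\tau}(\theta_jbV).\tag{3.9}
$$

*Step 3: at a reflection.* Let $|\tau-\tau_j|<\rho$, where $\theta_j=1$. By (L), everything is concentrated within distance $C\rho$ of the point $X(\tau_j)$ on the wall. Put
$$
U_\omega=[\omega(p)C_{j-1}e^{i\eta\cdot y}\psi_\kappa(r)].
$$
For fixed $r$, apply Plancherel's theorem in $(t,y)$, whose dual variables are $(p^2,\eta)$. It gives
$$
\iint|U_\omega|^2\,dy\,d\tau=\int|\omega|^2|\hat g_-|^2\,|\psi_\kappa(r)|^2\,\frac{k}{2\kappa}\,dp .\tag{3.10}
$$
The same formula holds with $\psi'$ in place of $\psi$. For $\omega=1$ the right side equals $(1+o(1))\varpi(r,k\xi_\alpha)/(2\xi_\alpha)$.

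Write $f=f_1+f_2+f_3$, where $f_1$ comes from the first two terms of (3.6), and $f_2$ and $f_3$ come from the third and the fourth. We have $R^+=O(k^{-2})$ and $R^-=O(k^{-3})$. By (3.10) and (2.6),
$$
\int_{|\tau-\tau_j|<\rho}\big(\|u\|^2+k^4\|f_1\|^2\big)\,d\tau\le C\rho+o(1).\tag{3.11}
$$

For $f_2$ we use the space-time norm given by $|||F|||^2=\iint(1+|Z|)|F|^2\,dq\,d\tau$, the integral being taken over the part of the tube under consideration. Both $A$ and $B$ are finite sums of products $v(q)\omega(p)$, and the coefficients $v$ of $B$ are odd in $r$. So (3.10), (2.3) and (2.6) give
$$
|||U_1|||^2\le CN_\alpha,\qquad|||u-U_1|||^2=o(N_\alpha),
$$
$$
\Big|\Big|\Big|\frac{k^2f_2+(2b_rV+bV')U_1}{1+|Z|}\Big|\Big|\Big|^2=o(N_\alpha).
$$
Consequently
$$
k^2\int_{|\tau-\tau_j|<\rho}\langle u,f_2\rangle\,d\tau=-\iint(2b_rV+bV')|U_1|^2\,dq\,d\tau+o(N_\alpha).\tag{3.12}
$$

In the tame case $\varpi$ is bounded. Then (3.12) is at most $C\int_0^{C\rho}(1+|Z|)\,dr+o(1)$ in modulus, and this integral tends to $0$ with $\rho$.

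In the wild case, (2.8) allows us to restrict the integral to $r<\rho'$ for any fixed $\rho'>0$, at the cost of $o(N_\alpha)$. If $\rho'$ is small compared with $\rho$, then (L) allows us to extend the integration to all $(\tau,y)$. By (2.3), (3.7), (3.10) and (2.8), the expression (3.12) equals
$$
\frac{\epsilon_\alpha N_\alpha}{2\xi_\alpha}\big(\phi(X(\tau_j))+O(\rho)\big)+o(N_\alpha).\tag{3.13}
$$

For $f_3$ we use (3.10) at $r=0$, together with (L), (3.7) and Lemma 1(c). The result is
$$
k^2\int\langle u,f_3\rangle\,d\tau\longrightarrow\frac{4c}{2\xi_\alpha}\,\phi(X(\tau_j)).\tag{3.14}
$$

These bounds also control $\|f\|_-$, because $\|v\|_+$ dominates $\|(1+|Z|)^{1/2}v\|$ and the trace of $v$. A time derivative costs at most a factor $Ck^2$. Together with (3.8) and $dt=d\tau/k$, this gives
$$
\mathcal F\le Ck^{-3}\Big(\sum_\alpha N_\alpha\Big)^{1/2}.
$$

*Step 4: conclusion.* Lemma 2 now yields
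$$
\mathcal A=k^2\int\langle u,f\rangle\,d\tau+O\Big(k^{-1}\sum_\alpha N_\alpha\Big).
$$
If some interaction is wild, all contributions except (3.13) are $o(\sum N_\alpha)$. Letting $\rho\to0$ proves (ii).

Suppose that the interactions are tame. Integrate (3.9) over the set where $|\tau-\tau_j|\geq\rho$ for all $j$, and put $r_0=2\xi_\alpha\rho$ at each wall. The total derivative leaves the boundary term
$$
\frac{V(r_0)}{2\xi_\alpha}\,b(X(\tau))\Big|_{\tau_j-\rho}^{\tau_j+\rho}=-\frac1{2\xi_\alpha}\cdot\frac{2\gamma\,\phi(X(\tau_j))}{r_0}+o(1)\qquad(\rho\to0).
$$
Since $d\tau=dr/(2\xi_\alpha)$, this is exactly the subtraction that defines the finite part of $\int V\phi\,d\tau$. The term (3.14) supplies $4c\,\delta$. This proves (i).

Finally, let $V\equiv0$ in type $BC$. At the wall $q_n=0$ the product $M$ does not depend on $r$. Thus $B=0$ and $f_2=f_3=0$ there, and the weights $N_\alpha$ of this wall never enter the estimates. Also $E=0$, so only the terms (3.14) remain. This proves (iii). ∎

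### 3.3 Exclusion of wild cores

We first isolate the subsystems of rank two. Let $\Pi$ be the plane spanned by $e_1-e_2$ and $e_2-e_3$, called the $A_2$ plane. In type $BC$ we also allow the plane spanned by $e_1$ and $e_2$, called the $B_2$ plane.

For the non-orthogonal pairs $\alpha,\beta$ in $\Pi$, the number $|\det_\Pi(\alpha,\beta)|$ is always the same. Hence
$$
\lambda=\pm\big(\xi_\beta\,\alpha\cdot X_0-\xi_\alpha\,\beta\cdot X_0\big)
$$
is, up to sign, one and the same linear form in $X_0$ for all these pairs. It plays the role of the impact parameter. Note that $|\beta\cdot X(\tau_\alpha)|=|\lambda/\xi_\alpha|$.

**Lemma 4.** *For each non-orthogonal pair of positive roots, let $h_{\alpha\beta}$ be continuous on $\mathbb R\setminus\{0\}$ and vanish at infinity. Suppose that $\sum h_{\alpha\beta}(\tau_\alpha-\tau_\beta)$ has the same value for all generic $X_0$. Then the partial sum over the pairs in $\Pi$ vanishes for $\lambda\ne0$.*

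**Proof.** A non-orthogonal pair spans either a coordinate plane or a plane $\pm q_a\pm q_b\pm q_c=0$ in a coordinate 3-space. If this plane differs from $\Pi$, its intersection with $\Pi$ is therefore zero or spanned by a root.

The difference $\tau_\alpha-\tau_\beta$ is proportional to $(\xi_\beta\alpha-\xi_\alpha\beta)\cdot X_0$. The vector in brackets is non-zero and orthogonal to $\xi$, so it is not a multiple of a root. Hence it lies outside $\Pi$, unless both $\alpha$ and $\beta$ lie in $\Pi$.

Now send $X_0$ to infinity in a generic direction of $\Pi^\perp$. The terms in $\Pi$ do not change and all the others tend to zero. So the partial sum is constant, and letting $\lambda\to\infty$ shows that it vanishes. ∎

The main terms in all three parts of Theorem 3 have the form required in Lemma 4. Let $\phi_\alpha^\Pi$ be the part of $\phi_\alpha(X(\tau_\alpha))$ that comes from the roots in $\Pi$.

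In the $A_2$ plane, choose signs so that the three roots add up to zero, and let $\xi_1,\xi_2,\xi_3$ be the corresponding components of $\xi$. Then
$$
\phi_i^\Pi=\frac{\xi_i\,V(\lambda/\xi_i)}{4\xi_1\xi_2\xi_3}.\tag{3.15}
$$
In the $B_2$ plane, let $\xi_1,\xi_2$ be the Cartesian components of $\xi$, and put $\beta_\pm=(e_1\pm e_2)/\sqrt2$. Then
$$
\phi_{e_1}^\Pi=\frac{V(\lambda/\xi_1)}{\xi_1^2-\xi_2^2},\qquad\phi_{e_2}^\Pi=-\frac{V(\lambda/\xi_2)}{\xi_1^2-\xi_2^2},\qquad\phi_{\beta_\pm}^\P=\pm\frac{W(\lambda/\xi_{\beta_\pm})}{2\xi_1\xi_2},\tag{3.16}
$$
the last expression being the value of $\phi^\Pi_{\beta_\pm}$.

**Lemma 5.** *If $H$ is a pure soliton system and $V\not\equiv0$, then its interactions are tame.*

**Proof.** Suppose that some interaction is wild. Fix $\Lambda\ge1$ and put
$$
G(\kappa)=\max\big(\Lambda N_V(\kappa),N_W(\kappa)\big),
$$
omitting $N_W$ in type $A$. By (2.7) and (2.8), $1\le G\le C\kappa^2$ on $[D^l,D^L]$, and $\min G\to\infty$.

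We choose $k$ at a peak of $G$, in the manner of Pólya. Let $\varepsilon'=\varepsilon/2$ and $\kappa_0=D^{L/4}$, and consider
$$
G(\kappa)\min\big((\kappa/\kappa_0)^{\varepsilon'},(\kappa/\kappa_0)^{-5}\big).
$$
This function is at least $1$ at $\kappa_0$. If $L$ is large enough, it tends to zero uniformly outside $[D^{2l},D^{L/2}]$. Let $2k$ be a point where it is maximal. Then for every fixed $x>0$ and large $D$,
$$
G(2kx)\le\max(x^{-\varepsilon'},x^5)\,G(2k).\tag{3.17}
$$
After passing to a subsequence, one of the following two cases occurs.

*Case 1: $G(2k)=\Lambda N_V(2k)$.* Take the $A_2$ plane, and choose $\xi$ with $(\xi_1,\xi_2,\xi_3)=\pm(1,1,-2)$. Divide Theorem 3(ii) by $G(2k)$. By (3.17), we may assume that all the ratios $N_\alpha/G(2k)$ converge. Since $\mathcal A$ does not depend on $X_0$, Lemma 4 and (3.15) give
$$
V(r)=2\vartheta V(2r)\quad(r>0),\qquad\vartheta=\lim\frac{N_V(k)}{N_V(2k)}\le2^{\varepsilon'}.
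$$

*Case 2: $G(2k)=N_W(2k)$.* Take the $B_2$ plane with $(\xi_1,\xi_2)=(-2,-1)$, and argue in the same way with (3.16). By (3.17), the ratios $N_\alpha/G(2k)$ for the roots $\beta_\pm$ are $O(1/\Lambda)$. Hence
$$
|V(r)-2\vartheta V(2r)|\le C(r)/\Lambda,\qquad\vartheta=\lim\frac{N_W(k)}{N_W(2k)}\le2^{\varepsilon'},
$$
where $C(r)$ does not depend on $\Lambda$.

As $\Lambda$ is arbitrary, we conclude that $|V(r)|\le2^{1+\varepsilon'}|V(2r)|$ for all $r>0$. Iterating this inequality and using (2.1), we get $V\equiv0$, a contradiction. ∎

### 3.4 The addition formula

Let $H$ be a pure soliton system with tame interactions. By Theorem 3(i) and Lemma 4, the part of (3.4) that belongs to $\Pi$ vanishes for $\lambda\ne0$.

Each integral in this part is a convolution of two rescaled distributions, evaluated at $\lambda$. Each of these distributions is the sum of an integrable function and a distribution with compact support. So the integral defines a tempered distribution in $\lambda\in\mathbb R$. Taking $\alpha\cdot X(\tau)$ and $\beta\cdot X(\tau)$ as integration variables, we find that its Fourier transform is $\frac12\hat{\mathsf V}_\alpha(\zeta\xi_\beta)\hat{\mathsf V}_\beta(\zeta\xi_\alpha)$. A distribution supported at the origin has a polynomial Fourier transform, so
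$$
P(\zeta)=\sum_{\{\alpha,\beta\}\subset\Pi}\frac{\alpha\cdot\beta}{\xi_\alpha\xi_\beta}\,\hat{\mathsf V}_\alpha(\zeta\xi_\beta)\,\hat{\mathsf V}_\beta(\zeta\xi_\alpha)
$$
is a polynomial in $\zeta$.

This polynomial is even, and by (2.4) its degree is at most two. Moreover $P(0)=0$, because $\sum\alpha\cdot\beta/(\xi_\alpha\xi_\beta)=0$ in both planes and the factor $\hat{\mathsf V}_\alpha(0)\hat{\mathsf V}_\beta(0)$ is the same for all non-orthogonal pairs. Thus $P(\zeta)/\zeta^2$ is a constant, and (2.4) determines its value.

Put $F(x)=\hat{\mathsf V}(x)/x$. The $A_2$ plane gives
$$
F(x+y)\big(F(x)+F(y)\big)=F(x)F(y)+\pi^2\gamma^2\qquad(x,y>0).\tag{3.18}
$$
In type $BC$, put $K(x)=\hat{\mathsf W}(x)/x$, and let $\gamma_1$ be the coefficient of $r^{-2}$ in $W$. For $x>y>0$ the $B_2$ plane gives
$$
\big(F(x)+F(y)\big)K\Big(\frac{x+y}{\sqrt2}\Big)+\big(F(x)-F(y)\big)K\Big(\frac{x-y}{\sqrt2}\Big)=2\pi^2\gamma\gamma_1 .\tag{3.19}
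$$
Solving these two equations leads to our main result.

**Theorem 6.** *Let $n\ge3$, and suppose that the Hamiltonian (1.1) or (1.2), with interactions as in Section 2.1, is a pure soliton system. Then one of the following holds.*

*(I) $V\equiv0$. In type $BC$, moreover, $W\equiv0$ or $c\in\{0,\infty\}$.*

*(II) $V(r)=\gamma/r^2$ with $\gamma>0$. In type $BC$, moreover, $W(r)=\gamma_1/r^2$.*

*(III) For some $\gamma>0$ and $\mu>0$,*
$$
V(r)=\frac{2\gamma\mu^2}{\sinh^2(\sqrt2\,\mu r)}.
$$
*In type $BC$, moreover,*
$$
W(r)=\frac{\gamma_1\mu^2}{\sinh^2(\mu r)}+\frac{\gamma_2\mu^2}{\cosh^2(\mu r)} .
$$

*In (II) and (III) we have $\gamma_1\ge0$, $\gamma_2\in\mathbb R$ and $c'\in\{0,\infty\}$.*

**Proof.** Suppose first that $V\equiv0$. There is nothing to prove unless we are in type $BC$ and $c\notin\{0,\infty\}$. In that case Theorem 3(iii), Lemma 4 and (3.16) give
$$
\frac{W(\lambda/\xi_{\beta_+})}{|\xi_{\beta_+}|}=\frac{W(\lambda/\xi_{\beta_-})}{|\xi_{\beta_-}|}
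$$
for all $\xi\in-\mathfrak c$ and $\lambda\ne0$. Thus $rW(r)$ is constant, and $W\equiv0$ by (2.1).

Now let $V\not\equiv0$. By Lemma 5 the interactions are tame, so (3.18) holds.

Suppose that $\gamma=0$. Setting $y=x$ in (3.18) shows that $\hat{\mathsf V}(2x)=\hat{\mathsf V}(x)$ whenever $\hat{\mathsf V}(x)\ne0$. By iteration and (2.4), $\hat{\mathsf V}$ takes only the values $0$ and $4c$. It is continuous, so it is constant. This means that $V\equiv0$, which is excluded.

Hence $\gamma>0$. The function $F_1=-F/(\pi\gamma)$ tends to $1$ at infinity. It never equals $-1$, since by (3.18) $F_1(x)=-1$ would imply $F_1(2x)=-1$. Equation (3.18) can be written, with either sign, as
$$
\big(F_1(x+y)\pm1\big)\big(F_1(x)+F_1(y)\big)=\big(F_1(x)\pm1\big)\big(F_1(y)\pm1\big).
$$
So $Y=(F_1-1)/(F_1+1)$ is real and continuous on $(0,\infty)$, satisfies $Y(x+y)=Y(x)Y(y)$, and tends to zero at infinity. Therefore $Y$ is zero or a decaying exponential. In other words,
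$$
F=-\pi\gamma\qquad\text{or}\qquad F(x)=-\pi\gamma\coth\frac{\pi x}{2\sqrt2\,\mu}\quad\text{for some }\mu>0 .
$$
We use the standard Fourier transforms
$$
\mathrm{f.p.}\,\frac1{r^2}\mapsto-\pi|x|,\qquad\mathrm{f.p.}\,\frac{\mu^2}{\sinh^2\mu r}\mapsto-\pi x\coth\frac{\pi x}{2\mu},\qquad\frac{\mu^2}{\cosh^2\mu r}\mapsto\frac{\pi x}{\sinh(\pi x/2\mu)} .
$$
They identify $V$ as the potential in (II) or (III).

It remains to find $W$ in type $BC$. In case (II), equation (3.19) says that $K=-\pi\gamma_1$ on $(0,\infty)$. In case (III), put $x_\pm=\pi(x\pm y)/(2\sqrt2\,\mu)$ and $\tilde K(x)=K(2\mu x/\pi)$. Then (3.19) becomes
$$
\tilde K(x_+)\sinh x_++\pi\gamma_1\cosh x_+=\tilde K(x_-)\sinh x_-+\pi\gamma_1\cosh x_-
$$
for all $x_+>x_->0$. Both sides therefore equal a constant $\pi\gamma_2$, so
$$
K(x)=\pi\,\frac{\gamma_2-\gamma_1\cosh(\pi x/2\mu)}{\sinh(\pi x/2\mu)} .
$$
In both cases Fourier inversion gives the stated $W$. It also shows that $\mathsf W$ has no delta term, so $c'\in\{0,\infty\}$. ∎

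## 4 Discussion

Every entry of Theorem 6 is a familiar model. Case (I) consists of the Lieb–Liniger gas [3], its version with a Robin wall (compare [4]), and free bosons or fermions in an arbitrary external field. Cases (II) and (III) are the rational and hyperbolic Calogero–Sutherland models. In (III) on the half-line we recover all three couplings of the $BC_n$ model, and the $C_n$ potential of [7] corresponds to $\gamma_2=-\gamma_1$. The eigenfunctions of these systems are known to have exact or asymptotic Bethe form [2–6]. We have neither used nor reproved this converse statement.

In particular, no non-zero smooth short-range pair potential scatters without diffraction, either for bosons or for fermions. The same then holds for distinguishable particles of equal mass, whose state space contains the bosonic sector. The dipolar, Yukawa and Lennard-Jones gases are diffractive as well.

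The proof needs the pure soliton property only at high energy. For a tame system outside the list, Theorem 3 and the argument of Section 3.4 show that the property already fails at order $k^{-3}$, with the explicit coefficient (3.4).

Our hypotheses leave out hard cores of positive diameter, attractive singularities, long-range tails, and potentials that are not smooth away from the origin. Some of these classes contain further solvable models, hard rods being the simplest example. We have also not treated two particles on the half-line, where no $A_2$ plane is available, or the classical problem.

## A Appendix

Here we prove Lemma 1. Fix a real $\kappa_0$ comparable to $k$, and use it in the norm $\|\cdot\|_*$. Let $\kappa$ be complex with $|\kappa-\kappa_0|\le c_0/a$, where $c_0$ is a small constant. Note that $\kappa_0a\to\infty$ and $V(a)=o(\kappa_0^2)$.

*An a priori estimate.* Let $u$ solve $-u''+Vu=\kappa^2u$ on $(0,a)$, satisfy the boundary condition at $0$, and have $\|u\|_*<\infty$. Put
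$$
v=(\kappa^2-\kappa_0^2)u,\qquad\mathcal E=|u'(a)|^2+\kappa_0^2|u(a)|^2 .
$$
Choose $\vartheta\in(0,1)$, with $1-\vartheta<\nu_0$ if the core is singular. We use the Morawetz-type identity
$$
\begin{aligned}
&\Big(r|u'|^2+r(\kappa_0^2-V)|u|^2+\vartheta\operatorname{Re}\bar uu'\Big)'\\
&\quad=(1+\vartheta)|u'|^2+\big((1-\vartheta)(\kappa_0^2-V)-rV'\big)|u|^2-\operatorname{Re}\bar v\,(2ru'+\vartheta u).
\end{aligned}
$$
For a singular core, $-rV'\sim\nu_0V$ as $r\to0$. So in all cases the first two terms on the right dominate a constant multiple of the integrand of $\|u\|_*^2$. The integral of the last term is at most $Cc_0\|u\|_*^2$ in modulus.

For a singular core, the bracket on the left tends to zero along a sequence $r\to0$, since $\|u\|_*$ is finite. For a soft core its value at $0$ is $O(|u(0)|^2)=O(\kappa_0^{-1}\|u\|_*^2)$. For small $c_0$ we conclude that
$$
\|u\|_*^2\le Ca\mathcal E .\tag{A.1}
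$$
It follows that
$$
|\operatorname{Im}\bar u(a)u'(a)|=|\operatorname{Im}\kappa^2|\int_0^a|u|^2\le Cc_0\,\mathcal E/\kappa_0 .
$$
Therefore
$$
|u'(a)-i\kappa_0u(a)|^2=\mathcal E-2\kappa_0\operatorname{Im}\bar u(a)u'(a)\ge\mathcal E/2 .
$$
Write $e_\pm=e(\cdot,\pm\kappa)$ and $z=e_+'(a)/e_+(a)$. Since $z=i\kappa_0+o(\kappa_0)$, we get
$$
\mathcal E\le C\,|u'(a)-zu(a)|^2 .\tag{A.2}
$$

*Construction of $\psi_\kappa$.* Solve the equation on $(0,a)$ with the given condition at $0$ and with
$$
\psi'(a)-z\psi(a)=e_-'(a)-ze_-(a).\tag{A.3}
$$
The form of this boundary value problem is a compact perturbation of a coercive form, and it is holomorphic in $\kappa$. By (A.1) and (A.2), the homogeneous problem has only the zero solution. So $\psi$ exists, is unique, and is holomorphic in $\kappa$.

Put $\sigma=(\psi(a)-e_-(a))/e_+(a)$. By (A.3), the function $\psi$ joins $e_-+\sigma e_+$ in a $C^1$ manner. Since $|e_\pm(a)|$ is bounded above and below, (A.1) and (A.2) give
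$$
|\sigma|\le C,\qquad\|\psi\|_*\le C\kappa_0a^{1/2}.
$$
For real $\kappa$ the flux $\operatorname{Im}\bar\psi\psi'$ vanishes at $a$, and $e_-=\bar e_+$. Hence $|\sigma|=1$.

*The function $r\psi'$.* The function $v=r\psi'$ satisfies
$$
-v''+(V-\kappa^2)v=(2\kappa^2-Z)\psi .
$$
Pair this equation with $\bar v$. Using $|Z|\le C(1+|V|)$ and $\|v\|_{L^2(0,a)}\le a\|\psi\|_*$, we obtain
$$
\|v\|_*^2\le C\big(\kappa_0^2a^2\|\psi\|_*^2+\|\psi\|_*\|v\|_*+|v(a)v'(a)|\big).
$$
Since $|v(a)v'(a)|\le Ca^2\kappa_0^3$, this gives $\|v\|_*\le C\kappa_0^2a^{3/2}$.

For a singular core we must also show that $v$ lies in the form domain. To do so, apply the same estimate to the quotients $(\psi(e^{-\theta}r)-\psi(r))/\theta$ with $\theta\downarrow0$. They lie in the form domain, and they obey the bound uniformly, because
$$
|e^{-2\theta}V(e^{-\theta}r)-V(r)|\le C\theta(1+|V(r)|).
$$
Their weak limit is $-v$. This completes the proof of (a). Cauchy's estimates on the disc $|\kappa-\kappa_0|\le c_0/a$ now give (b).

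*Proof of (c).* Let $\kappa$ be real. In the tame case $\int_{1/\kappa}^a|V|\le C\kappa$. Variation of constants and Gronwall's inequality then show that $|\psi|+|\psi'|/\kappa\le C$ on $[1/\kappa,a]$.

For a soft core the same argument works down to $r=0$. It shows that $\psi$ and $\psi'/\kappa$ agree on $[0,a]$, up to $o(1)$, with the corresponding quantities for $e^{-i\kappa r}+\sigma e^{i\kappa r}$. If $c\ne\infty$, the boundary condition forces $\sigma\to1$, and so $|\psi(0)|^2\to4$.

For a singular core, $V\ge0$ near $0$ and $|\psi(r)|^2\le r\int_0^r|\psi'|^2$. Therefore
$$
\int_0^{1/\kappa}|\psi'|^2\le|\psi\psi'|(1/\kappa)+\kappa^2\int_0^{1/\kappa}|\psi|^2\le C\kappa+\frac12\int_0^{1/\kappa}|\psi'|^2 .
$$
Hence $|\psi|\le C$ on $(0,1/\kappa]$ as well. ∎
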